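\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{example}[subsection]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\low}{\operatorname{low}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[An elementary proof of periodicity]{An elementary proof of the periodicity conjecture for pairs of Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Keller's theorem that the
$Y$-system of a pair of Dynkin diagrams is periodic. It combines the
Laurent phenomenon with a degree count along a Perron--Frobenius
eigenvector.
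\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The periodicity conjecture}
Two Dynkin diagrams $\Delta$ and $\Delta'$ determine a rational
recurrence, their {\em $Y$-system}. According to the {\em periodicity
conjecture}, each of its solutions repeats itself after $2(h+h')$ steps,
where $h$ and $h'$ are the Coxeter numbers. The statement originates in
Zamolodchikov's work on the thermodynamic Bethe ansatz \cite{Zam} and in
its extensions \cite{KN} \cite{RVT}. Special cases were settled
\begin{itemize}
\item by Frenkel--Szenes \cite{FS} and Gliozzi--Tateo \cite{GT}, for
$(A_n,A_1)$;
\item by Fomin--Zelevinsky \cite{FZY}, for $(\Delta,A_1)$;
\item by Volkov \cite{Vol}, Szenes \cite{Sze} and Henriques \cite{Hen},
for $(A_n,A_m)$.
\end{itemize}
The general case is a theorem of Keller \cite{Kel}. We know of three
routes to it.
\begin{itemize}
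\item Keller lifts the recurrence to an autoequivalence of a
$2$-Calabi--Yau triangulated category and bounds the order of this
functor. He reaches the multiply laced diagrams by folding.
\item Inoue--Iyama--Keller--Kuniba--Nakanishi \cite{IIKKN} start from
Nakanishi's solution of the tropical $Y$-system in terms of root systems
\cite{NakDilog}. They then apply a general theorem, proved by
categorification, which says that tropical periodicity implies
periodicity.
\item This general theorem can also be deduced \cite{CHL} \cite{NakSync}
from the sign-coherence of $c$-vectors and the positivity of cluster
variables \cite{DWZ} \cite{LS} \cite{GHKK}. See \cite{NakBook} for an
account of the tropical approach.
\end{itemize}
The last two arguments are short, but only once deep results on
arbitrary cluster algebras are granted.

The proof given here needs none of these results, and it treats all
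pairs of diagrams, simply laced or not, in the same way. Apart from
basic algebra, it quotes the Perron--Frobenius theorem and the fact that
a Coxeter element, whose order is $h$, has the eigenvalue $e^{2\pi i/h}$.

\subsection{On the proof}
We express the general solution of the $Y$-system through the solution
of a $T$-system with coefficients, which consists of Laurent
polynomials. The task is to show that after $h+h'$ steps these are
monomials again. We assign real weights to the variables, using the
Perron--Frobenius eigenvectors of the two diagrams. Each of the Laurent
polynomials then has a single term of lowest weight, and this weight is
zero. The highest weights are proportional to the eigenvector at all
times, so that they are governed by one sequence of real numbers. This
sequence returns to zero at time $h+h'$. At that moment the lowest term
is the only one left.

Several ingredients are borrowed. The Laurent property, the scheme of
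its proof and the passage from $T$ to $Y$ are due to Fomin--Zelevinsky
\cite{FZI} \cite{FZIV}. Our coefficients evolve linearly along $\Delta'$
for $h'$ steps and then along $\Delta$ for $h$ steps. This is Nakanishi's
factorization property of the tropical $Y$-system
\cite[section~3]{NakDilog}, which we turn into a definition.
Galashin--Pylyavskyy \cite[section~6]{GP} used Newton polytopes to derive
the periodicity of a $T$-system from that of its tropicalization at all
initial values; for general pairs of Dynkin diagrams, they relied on
Keller's theorem. Dominant eigenvectors appear in their work on non
periodic $T$-systems \cite{GP2} \cite{GP3}. The scalar recurrence of
Lemma~\ref{lemma:scalar} was studied by Beardon--Bullett--Rippon
\cite{BBR}, see also \cite[Example~3.2]{LR}.

What we believe to be new is the observation that a single weight
suffices, and that for this weight the computation is one-dimensional.
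Whatever we use from the articles just cited is proved again below.

\subsection{Contents}
Section~\ref{s:theorem} contains the statement and a plan of the proof,
which is carried out in sections~\ref{s:linear} to~\ref{s:periodicity}.
In section~\ref{s:complements}, we note that the same argument gives
half-periodicity and the periodicity of the $T$-system, and that it
applies to the pairs of commuting Cartan matrices of \cite{GP} and
\cite{Chin}.

\section{The theorem}
\label{s:theorem}

\subsection{Statement}
Our Dynkin diagrams are connected and of finite type; they may be
multiply laced. Fix two of them, $\Delta$ and $\Delta'$. Write $I$, $I'$
for their sets of vertices, $C$, $C'$ for their Cartan matrices and
$h$, $h'$ for their Coxeter numbers. Put $A=(a_{ij})=2-C$ and
$A'=(a'_{i'j'})=2-C'$. The {\em $Y$-system} consists of the equations
\begin{equation} \label{eq:Y-long}
Y_{i,i',t-1}\, Y_{i,i',t+1} =
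\frac{\prod_{j\in I} (1+Y_{j,i',t})^{a_{ij}}}
{\prod_{j'\in I'} (1+Y_{i,j',t}^{-1})^{a'_{i'j'}}} ,
\qquad i\in I,\ i'\in I',\ t\in\Z .
\end{equation}
A {\em solution} is a family of non zero elements of a field for which
the right hand sides are defined and the equations hold.

\begin{theorem}[Keller \cite{Kel}] \label{thm:main}
Every solution of \eqref{eq:Y-long} satisfies
$Y_{i,i',t+2(h+h')}=Y_{i,i',t}$ for all $i$, $i'$ and $t$.
\end{theorem}

\subsection{Notation}
We put
\[
V=I\times I', \quad N=h+h', \quad \alpha=2\cos(\pi/h), \quad
\beta=2\cos(\pi/h'),
\]
and we consider the $V\times V$-matrices $H=A\otimes 1$ and
$K=1\otimes A'$. Vectors indexed by $V$ are added, multiplied and
inverted entry by entry. For such a vector $X$ and an integer matrix
$M$, the vector $X^M$ is defined by
\[
(X^M)_v=\prod_{w\in V} X_w^{M_{vw}} .
\]
Thus $X^{M+M'}=X^MX^{M'}$ and $(X^M)^{M'}=X^{M'M}$. All our exponents will
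be polynomials in $H$ and $K$, so they will commute with each other. The
$Y$-system now reads
\begin{equation} \label{eq:Y}
Y_{t-1}Y_{t+1}=(1+Y_t)^H\,(1+Y_t^{-1})^{-K}.
\end{equation}
We say that a vector lies in a ring if its entries do, and adjoining a
vector to a ring means adjoining its entries. For a real number $x$, we
put $x^+=\max(x,0)$ and $x^-=\max(-x,0)$.

\subsection{Plan of the proof}
We proceed in four steps.

\smallskip\noindent
{\em Step 1.} If we run the recurrence $X_{t-1}X_{t+1}=X_t^M$ for $h'$
steps with $M=K$ and then for $h$ steps with $M=H$, we get $X_N=X_0^P$,
where $P^2=1$ (section~\ref{s:linear}).

\smallskip\noindent
{\em Step 2.} The general solution of \eqref{eq:Y} has the form
$Y_t=\eta_tT_t^{H-K}$, where $\eta$ obeys the recurrence of step~1 and $T$
obeys a $T$-system with coefficients (section~\ref{s:T}).

\smallskip\noindent
{\em Step 3.} The entries of $T_t$ are Laurent polynomials
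(section~\ref{s:Laurent}).

\smallskip\noindent
{\em Step 4.} The lowest and the highest weight in each entry of $T_N$
are equal. It follows that $T_N=T_0^P$ and $Y_N=Y_0^P$
(section~\ref{s:periodicity}).

\section{Linear and piecewise linear recurrences}
\label{s:linear}

\subsection{Eigenvalues}
The following lemma is classical. We recall how it follows from the fact
that a Coxeter element $c$ satisfies $c^h=1$ and has the eigenvalue
$e^{2\pi i/h}$, see \cite[Ch.~V, \S 6, nos.~1--2]{Bou}.

\begin{lemma} \label{lemma:spectrum}
The matrix $A$ is diagonalizable and its eigenvalues have the form
$2\cos(m\pi/h)$ with integers $0<m<h$. It has an eigenvector with
strictly positive entries for the eigenvalue $2\cos(\pi/h)$.
\end{lemma}

\begin{proof}
Split $I$ into two sets $I_+$ and $I_-$, neither of which contains two
adjacent vertices, and let $E_\pm$ be the corresponding coordinate
projections. Since $C$ is conjugate to a positive definite symmetric
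matrix, $A$ is diagonalizable with real eigenvalues $<2$. Conjugation by
$E_+-E_-$ takes $A$ to $-A$. So the spectrum is symmetric about $0$ and
consists of numbers $2\cos\theta$ with $0<\theta<\pi$.

The involution $c_\pm=1-E_\pm C$ is the product of the simple reflections
indexed by $I_\pm$, and $c=c_+c_-$ is a Coxeter element. We have
$A=c_++c_-$ and hence $A^2-2=c+c^{-1}$. Therefore each $\theta$ is a
multiple of $\pi/h$, and $\theta=\pi/h$ occurs. Thus $2\cos(\pi/h)$ is the
spectral radius of $A$. As $\Delta$ is connected, the Perron--Frobenius
theorem provides the eigenvector.
\end{proof}

\subsection{What we use about the diagrams}
From here on, only the following properties of $H$ and $K$ matter.
\begin{itemize}
\item[(D1)] $H$ and $K$ commute and have non negative integer entries. If
$H_{vw}\neq 0$, then $H_{wv}\neq 0$ and $K_{vw}=0$. The same holds with $H$
and $K$ exchanged.
\item[(D2)] $H$ is diagonalizable with eigenvalues of the form
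$2\cos(m\pi/h)$, $0<m<h$. The same holds for $K$ and $h'$.
\item[(D3)] There is a vector $\lambda\in\R^V$ with strictly positive
entries such that $H\lambda=\alpha\lambda$ and $K\lambda=\beta\lambda$.
\end{itemize}
Property (D1) is clear. The others follow from
Lemma~\ref{lemma:spectrum}, with $\lambda$ the tensor product of the
positive eigenvectors of $A$ and $A'$.

\subsection{A piecewise linear recurrence}
Define real numbers $s_t$, $t\geq 0$, by
\begin{equation} \label{eq:s}
s_0=-1, \qquad s_1=1, \qquad s_{t-1}+s_{t+1}=\beta s_t^+-\alpha s_t^- .
\end{equation}

\begin{lemma} \label{lemma:scalar}
We have $s_t>0$ for $1\leq t\leq h'$ and $s_t<0$ for $h'<t\leq N$.
Moreover $s_{t+N}=s_t$ for all $t\geq 0$. If $h=h'$, then $s_{t+h}=-s_t$
for all $t\geq 0$.
\end{lemma}

\begin{proof}
The function
\[
f_h(t)=\frac{\sin\bigl((2t-1)\pi/(2h)\bigr)}{\sin\bigl(\pi/(2h)\bigr)}
\]
satisfies $f_h(t-1)+f_h(t+1)=2\cos(\pi/h)f_h(t)$. It is positive for
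$1\leq t\leq h$, and its values at $0,1,h,h+1$ are $-1,1,1,-1$. Hence
$s_t=f_{h'}(t)$ for $0\leq t\leq h'+1$, and then $s_{h'+t}=-f_h(t)$ for
$0\leq t\leq h+1$. In particular $(s_N,s_{N+1})=(s_0,s_1)$. All the claims
follow.
\end{proof}

\subsection{A linear recurrence} \label{ss:linear}
Define polynomials $u_n\in\Z[x]$ by $u_{-1}=-1$, $u_0=0$ and
$u_{n-1}+u_{n+1}=xu_n$. By induction, a sequence with
$e_{n-1}+e_{n+1}=xe_n$ is given by
\begin{equation} \label{eq:Chebyshev}
e_n=u_n(x)\,e_1-u_{n-1}(x)\,e_0 .
\end{equation}
Here $x$ may be any endomorphism of an abelian group containing the
$e_n$. Since $u_n(2\cos\theta)=\sin(n\theta)/\sin\theta$, we have
\begin{equation} \label{eq:values}
u_h=0, \quad u_{h+1}=-u_{h-1}=(-1)^m \qquad
\mbox{at } x=2\cos(m\pi/h),\ 0<m<h.
\end{equation}
We put
\[
\Omega=u_{h+1}(H), \qquad \Omega'=u_{h'+1}(K), \qquad P=\Omega\Omega' .
\]
By (D2) and \eqref{eq:values}, the commuting integer matrices $\Omega$ and
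$\Omega'$ have square $1$. Thus $P^2=1$. Finally, we put $M_t=K$ if $s_t>0$
and $M_t=H$ if $s_t<0$.

\begin{lemma} \label{lemma:linear}
Let $X_t$, $t\geq 0$, be vectors with entries in a multiplicative abelian
group such that $X_{t-1}X_{t+1}=X_t^{M_t}$ for all $t\geq 1$. Then
$X_N=X_0^P$.
\end{lemma}

\begin{proof}
We have $M_t=K$ for $1\leq t\leq h'$. By (D2) and \eqref{eq:values}, we
have $u_{h'}(K)=0$ and $-u_{h'-1}(K)=\Omega'$. So \eqref{eq:Chebyshev},
written multiplicatively, gives $X_{h'}=X_0^{\Omega'}$. For $h'<t\leq N$,
we have $M_t=H$, and the same argument gives $X_N=X_{h'}^{\Omega}$.
\end{proof}

\section{Reformulation in terms of a $T$-system}
\label{s:T}

\subsection{The $T$-system with coefficients}
Let $\eta_0$, $\eta_1$, $T_0$, $T_1$ be vectors whose $4|V|$ entries are
independent indeterminates, and let $\cF$ be the field they generate over
$\Q$. Call an element of $\cF$ {\em positive} if it is a quotient of two
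non zero polynomials with non negative coefficients. Sums, products and
quotients of positive elements are positive.

We define vectors of Laurent monomials $\eta_t$, $p_t$, $q_t$ by
\[
\eta_{t-1}\eta_{t+1}=\eta_t^{M_t}, \qquad
(p_t,q_t)=\begin{cases} (\eta_t,1) & \mbox{if } s_t>0,\\
(1,\eta_t^{-1}) & \mbox{if } s_t<0.\end{cases}
\]
Whatever the sign of $s_t$, we have, for $t\geq 1$,
\begin{equation} \label{eq:eta}
\eta_t=p_t/q_t \qquad\mbox{and}\qquad \eta_{t-1}\eta_{t+1}=p_t^K q_t^{-H}.
\end{equation}
We define the vectors $T_t$, $t\geq 2$, by
\begin{equation} \label{eq:T}
T_{t-1}T_{t+1}=p_tT_t^H+q_tT_t^K .
\end{equation}
Their entries are positive, so no division by zero occurs. In what
follows, $Y_t$ denotes the vector
\[
Y_t=\eta_t\,T_t^{H-K}, \qquad t\geq 0 .
\]

\begin{lemma} \label{lemma:Y}
The $Y_t$ satisfy \eqref{eq:Y} for all $t\geq 1$, and the entries of $Y_0$
and $Y_1$ are algebraically independent over $\Q$.
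\end{lemma}

\begin{proof}
Dividing \eqref{eq:T} by either of its two summands, we get
\[
1+Y_t=\frac{T_{t-1}T_{t+1}}{q_tT_t^K}, \qquad
1+Y_t^{-1}=\frac{T_{t-1}T_{t+1}}{p_tT_t^H}.
\]
Since $HK=KH$, the powers of $T_t$ cancel in the right hand side of
\eqref{eq:Y}. What remains is $p_t^Kq_t^{-H}(T_{t-1}T_{t+1})^{H-K}$, which
equals $Y_{t-1}Y_{t+1}$ by \eqref{eq:eta}. The second claim holds because
$Y_0$, $Y_1$ specialize to $\eta_0$, $\eta_1$ at $T_0=T_1=1$.
\end{proof}

\begin{example}
For $(A_2,A_1)$, we have $h=3$, $h'=2$ and
$(s_0,\ldots,s_5)=(-1,1,1,-1,-2,-1)$. Specialize all entries of $T_0$ and
$T_1$ to $1$, those of $\eta_0$ to $x^{-1}$ and those of $\eta_1$ to $y$.
Then the entries of $T_0,\ldots,T_5$ become
\[
1, \quad 1, \quad 1+y, \quad 1+x+xy, \quad 1+x, \quad 1 .
\]
These are polynomials, their lowest term is always $1$, and their degree
is back to zero at time $N=5$. The next two sections establish these
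three features in general.
\end{example}

\section{The Laurent property}
\label{s:Laurent}

This section adapts Fomin--Zelevinsky's proof of the Laurent phenomenon
\cite[section~3]{FZI} to the recurrence \eqref{eq:T}. Among the
properties of $H$ and $K$, it uses only (D1).

\subsection{The rings $L_n$}
Put $R=\Q[\eta_0^{\pm1},\eta_1^{\pm1}]$ and, for $n\geq 0$,
\[
L_n=R[T_n^{\pm1},T_{n+1}^{\pm1}]\subset\cF .
\]
The recurrences for $\eta$ and $T$ can be solved backwards. Hence
$R=\Q[\eta_{n+1}^{\pm1},\eta_{n+2}^{\pm1}]$, and the $4|V|$ entries of
$\eta_{n+1}$, $\eta_{n+2}$, $T_n$, $T_{n+1}$ generate the field $\cF$. They
are therefore algebraically independent, and $L_n$ is the ring of Laurent
polynomials in them. In particular, it is a unique factorization domain.

\begin{lemma} \label{lemma:three-steps}
Let $n\geq 0$.
\begin{itemize}
\item[a)] The vectors $T_{n+2}$, $T_{n+3}$ and $T_{n+4}$ lie in $L_n$.
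\item[b)] Each entry of $T_{n+2}$ is a prime element of $L_n$ and divides
no entry of $T_{n+3}$ or $T_{n+4}$.
\end{itemize}
\end{lemma}

\begin{proof}
The argument does not depend on the signs of the $s_t$, so we may shift
the indices and take $n=0$. Fix $v\in V$.

a) By \eqref{eq:T}, the ring $S=R[T_1^{\pm1},T_2]$ is contained in $L_0$
and contains $T_3$. For vectors $X$, $X'$ in $S$, write $X\equiv X'$ if
$X_v-X'_v\in T_{v,2}\,S$. If $H_{vw}\neq 0$, then $H_{wv}\neq 0$, so that
$T_{v,2}$ divides $(T_2^H)_w$ in $S$. Thus $T_{w,1}T_{w,3}$ is congruent to
$(q_2T_2^K)_w$ modulo $T_{v,2}\,S$. Raising this to the power $H_{vw}$ and
multiplying over $w$, we obtain the first of the congruences
\[
T_3^H\equiv q_2^H\,T_2^{HK}\,T_1^{-H}, \qquad
T_3^K\equiv p_2^K\,T_2^{HK}\,T_1^{-K}.
\]
The second one is obtained symmetrically, using $KH=HK$. By
\eqref{eq:eta}, the vectors $p_3q_2^H/q_1$ and $q_3p_2^K/p_1$ are equal.
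Call this vector $\mu$; its entries are units of $R$. Then
\begin{align*}
T_2T_4=p_3T_3^H+q_3T_3^K
&\equiv \mu\,T_2^{HK}\,T_1^{-H-K}\,(q_1T_1^K+p_1T_1^H)\\
&=\mu\,T_2^{HK}\,T_1^{-H-K}\,T_0T_2 .
\end{align*}
Dividing the $v$th entries by $T_{v,2}$, we find
\begin{equation} \label{eq:T4}
T_{v,4}\in \bigl(\mu\,T_2^{HK}\,T_1^{-H-K}\bigr)_v\;T_{v,0}+S\;\subset\;L_0 .
\end{equation}

b) We view $L_0$ as the ring of Laurent polynomials in $\eta_1$, $\eta_2$,
$T_0$, $T_1$. Up to a unit, $T_{v,2}$ equals $\eta_{v,1}+(T_1^{K-H})_v$.
The quotient of $L_0$ by this element is the ring of Laurent polynomials
in the variables other than $\eta_{v,1}$. So $T_{v,2}$ is prime.

Let $\phi:L_0\to\Q[z^{\pm1}]$ be the homomorphism which sends $\eta_{v,1}$
to $-1$, $T_{v,0}$ to $z$ and all the other variables to $1$. Then
$\phi(T_{v,2})=0$, so it suffices to show that $\phi$ kills no entry of
$T_3$ or $T_4$. For $w\neq v$, we have $\phi(T_{w,2})=2$ and
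$\phi(\eta_{w,3})=1$. For every $w$, the number $\phi(T_{w,3})$ is the sum
of the non negative numbers $\phi((T_2^H)_w)$ and $\phi((T_2^K)_w)$. They
do not both vanish, because $H_{wv}K_{wv}=0$. Hence $\phi(T_{w,3})>0$ for
all $w$, and \eqref{eq:T} then gives $\phi(T_{w,4})>0$ for $w\neq v$.
Finally, we have $\phi(S)\subset\Q$, and $(HK)_{vv}=0$ by (D1). So
\eqref{eq:T4} shows that $\phi(T_{v,4})$ is a polynomial of degree exactly
one in $z$.
\end{proof}

\begin{proposition} \label{prop:Laurent}
For all $t\geq n\geq 0$, the vector $T_t$ lies in $L_n$.
\end{proposition}

\begin{proof}
We use induction on $t-n$. For $t-n\leq 4$, we apply part a) of the lemma.
Otherwise, each entry $f$ of $T_t$ lies in $L_{n+1}$ and in $L_{n+3}$. By
part a), we can then write $f=g/m=g'/m'$, where $g,g'\in L_n$, where $m$ is
a product of entries of $T_{n+2}$, and where $m'$ is a product of entries
of $T_{n+3}$ and $T_{n+4}$. By part b), $m$ and $m'$ are coprime in $L_n$.
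Hence $f\in L_n$.
\end{proof}

\section{Periodicity}
\label{s:periodicity}

\subsection{Weights}
We now view $L_0$ as the ring of Laurent polynomials in $\eta_0$, $\eta_1$,
$T_0$, $T_1$. With $\lambda$ as in (D3), we give $\eta_{v,0}$ the weight
$-\lambda_v$, we give $\eta_{v,1}$ the weight $\lambda_v$, and we give
$T_{v,0}$ and $T_{v,1}$ the weight $0$. For a non zero $f\in L_0$, let
$\low(f)$ be the sum of its terms of lowest weight, and let $\deg(f)$ be
the highest weight of any of its terms. Since $L_0$ is a domain, we have
\[
\low(fg)=\low(f)\low(g), \qquad \deg(fg)=\deg(f)+\deg(g).
\]
The second formula allows us to extend $\deg$ to all non zero elements of
$\cF$. No cancellation occurs in a sum of polynomials with non negative
coefficients, so
\[
\deg(f+g)=\max(\deg f,\deg g) \qquad \mbox{if $f$ and $g$ are positive.}
\]
We apply $\low$ and $\deg$ to vectors entry by entry. Then
$\deg(X^M)=M\deg(X)$. Comparing the definition of $\eta_t$ with
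\eqref{eq:s} and using (D3), we get by induction
\begin{equation} \label{eq:weights}
\deg\eta_t=s_t\lambda, \qquad \deg p_t=s_t^+\lambda, \qquad
\deg q_t=s_t^-\lambda .
\end{equation}
By Proposition~\ref{prop:Laurent}, $\low(T_t)$ is defined for all $t\geq 0$.

\begin{lemma} \label{lemma:low}
We have $\low(T_N)=T_0^P$.
\end{lemma}

\begin{proof}
Define $X_t$ by $X_0=T_0$, $X_1=T_1$ and $X_{t-1}X_{t+1}=X_t^{M_t}$. The
entries of the $X_t$ are monomials of weight $0$. Suppose that
$\low(T_{t-1})=X_{t-1}$ and $\low(T_t)=X_t$. If $s_t>0$, then $q_t=1$ while
the entries of $p_t$ have strictly positive weight. So the lowest part of
the right hand side of \eqref{eq:T} is $X_t^K$. If $s_t<0$, it is $X_t^H$
for the same reason. In both cases, $\low(T_{t+1})=X_{t+1}$. Thus
$\low(T_N)=X_N$, and Lemma~\ref{lemma:linear} applies.
\end{proof}

\begin{lemma} \label{lemma:high}
We have $\deg(T_N)=0$.
\end{lemma}

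\begin{proof}
By \eqref{eq:T}, \eqref{eq:weights} and (D3), we have
$\deg T_t=d_t\lambda$, where the real numbers $d_t$ are given by
$d_0=d_1=0$ and
\begin{equation} \label{eq:d}
d_{t-1}+d_{t+1}=\max(s_t^++\alpha d_t,\; s_t^-+\beta d_t).
\end{equation}
We have to show that $d_N=0$.

Suppose that $h\neq h'$. We have $\deg Y_t=r_t\lambda$ with
$r_t=s_t+(\alpha-\beta)d_t$. Taking degrees in \eqref{eq:Y}, we find
\[
r_0=-1, \qquad r_1=1, \qquad r_{t-1}+r_{t+1}=\alpha r_t^+-\beta r_t^- .
\]
This is \eqref{eq:s} with $h$ and $h'$ exchanged. By
Lemma~\ref{lemma:scalar}, we get $r_N=-1=s_N$. Since $\alpha\neq\beta$, it
follows that $d_N=0$.

Suppose that $h=h'$. Then \eqref{eq:d} reads
$d_{t-1}+d_{t+1}=\alpha d_t+|s_t|$, and $|s_{t+h}|=|s_t|$ by
Lemma~\ref{lemma:scalar}. So the differences $e_t=d_{t+h}-d_t$ satisfy
$e_{t-1}+e_{t+1}=\alpha e_t$. By \eqref{eq:Chebyshev} and \eqref{eq:values}
with $m=1$, we have $e_h=-e_0$. Hence $d_N=d_0+e_0+e_h=0$.
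\end{proof}

\subsection{Conclusion}
Each entry of $T_N$ is a Laurent polynomial. Its lowest weight is $0$ by
Lemma~\ref{lemma:low}, and its highest weight is $0$ by
Lemma~\ref{lemma:high}. Therefore
\begin{equation} \label{eq:TN}
T_N=\low(T_N)=T_0^P .
\end{equation}
Lemma~\ref{lemma:linear} also gives $\eta_N=\eta_0^P$. Since $P$ commutes
with $H-K$, we obtain
\[
Y_N=\eta_N\,T_N^{H-K}=Y_0^P .
\]

It remains to specialize. Let $(y_t)_{t\in\Z}$ be a solution of
\eqref{eq:Y} in a field $k$, and let $n\in\Z$. By Lemma~\ref{lemma:Y}, there
is a homomorphism $\psi:\Z[Y_0,Y_1]\to k$ taking $Y_0$ to $y_n$ and $Y_1$ to
$y_{n+1}$. It extends to the localization at its kernel, a subring of $\cF$
in which every element with non zero image is invertible. By \eqref{eq:Y}
and induction, each $Y_t$ lies in this ring and $\psi(Y_t)=y_{n+t}$. Thus
\begin{equation} \label{eq:half}
y_{n+N}=y_n^P \qquad\mbox{for all } n\in\Z .
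\end{equation}
As $P^2=1$, we get $y_{n+2N}=y_n$. This proves Theorem~\ref{thm:main}. \qed

\section{Complements}
\label{s:complements}

The results of this section are known. We include them because they come
out of the above proof with almost no further work.

\subsection{Half-periodicity and the $T$-system} \label{ss:half}
Let $c_\pm$ be as in the proof of Lemma~\ref{lemma:spectrum}, and let $g_n$
be the sum of the two alternating products $c_+c_-c_+\cdots$ and
$c_-c_+c_-\cdots$ with $n$ factors each. Then $g_0=2$ and
$g_{n-1}+g_{n+1}=Ag_n$, so that $g_h=2u_{h+1}(A)$ by
section~\ref{ss:linear}. Both alternating products with $h$ factors equal
the longest element $w_0$ of the Weyl group
\cite[Ch.~V, \S 6, Exercise~2]{Bou}. Hence $P=w_0\otimes w_0'$. This is the
matrix of the permutation $(i,i')\mapsto(\omega(i),\omega'(i'))$, where
$\omega$ and $\omega'$ are the diagram automorphisms given by $-w_0$ and
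$-w_0'$. So \eqref{eq:half} says that
\[
y_{i,i',t+h+h'}=y_{\omega(i),\omega'(i'),t}.
\]
Setting $\eta_0=\eta_1=1$ in \eqref{eq:TN}, we get the same formula for the
general solution of the $T$-system $T_{t-1}T_{t+1}=T_t^H+T_t^K$. For simply
laced diagrams, these two statements were first proved in \cite{IIKNS}.

\subsection{Commuting Cartan matrices}
Let $2-H$ and $2-K$ be any two commuting Cartan matrices of finite type,
possibly decomposable, indexed by the same set $V$. Assume that their
diagrams have no edge in common and that the union of the two diagrams is
connected. Then (D1) holds. The Perron--Frobenius eigenvector $\lambda$ of
$H+K$ spans its eigenspace, so it is an eigenvector of $H$ and of $K$. Its
restriction to a component of the diagram of $H$ is a positive
eigenvector, whose eigenvalue must be the spectral radius of that
component. By Lemma~\ref{lemma:spectrum}, all these components therefore
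have the same Coxeter number $h$. Similarly, those of $K$ have the same
Coxeter number $h'$ (compare \cite[Corollary~4.4]{Ste}). Thus (D2) and (D3)
hold as well.

It follows that the $Y$-system and the $T$-system of the pair $(H,K)$ are
periodic with period dividing $2(h+h')$. This is the periodicity statement
in the classifications of Galashin--Pylyavskyy \cite{GP} and Chin
\cite{Chin}. It was obtained in \cite{GP} from Keller's theorem,
Stembridge's list of such pairs \cite{Ste} and a computer check of the
exceptional cases, and was extended to multiply laced diagrams in
\cite{Chin}. The present argument needs neither the list nor a computer.

\end{document}
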